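\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\var}{\mathrm{var}}

\title[PMSCTs from Kummer manifolds]{Poisson manifolds of strong compact type from Kummer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zwaan's theorem that strongly integral affine circles and 2-tori are leaf spaces of Poisson manifolds of strong compact type. It consists of applying the Kummer construction to an explicit family of linear symplectic tori. The same argument realises every compact integral affine manifold.
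\end{abstract}

\maketitle

\section{Introduction}

Poisson manifolds of compact types, introduced in \cite{CF05} and studied in \cite{CFM19a,CFM19b}, are the Poisson-geometric counterparts of compact Lie algebras. The counterparts of the compact semisimple Lie algebras are the \emph{Poisson manifolds of strong compact type} (PMSCTs). These are the integrable Poisson manifolds whose \emph{Weinstein groupoid}, the symplectic groupoid with 1-connected source fibres, is Hausdorff and compact. The leaf space of a PMSCT is a compact integral affine orbifold, and one would like to know which of these occur.

The first PMSCT that is not symplectic is due to Mart\'inez Torres \cite{Mar14}, who developed an idea of Kotschick \cite{Kot06}. Its leaves are K3 surfaces and its leaf space is $\R/\Z$. Zwaan \cite{Zwa23} extended the method to all circles and 2-tori that are \emph{strongly integral affine}, meaning that they have an atlas with transition maps in $\mathrm{GL}(q,\Z)\ltimes\Z^q$. His proof uses the moduli space of marked K3 surfaces, the Torelli and Calabi--Yau theorems, and the classification of integral affine 2-tori \cite{Mis96}. For each normal form it then requires an arithmetic argument, showing that a family of positive 3-planes is never orthogonal to a root of the K3 lattice.

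We prove Zwaan's theorem with none of these ingredients. The proof also removes the restrictions on the dimension and on the translational part.

\begin{mainthm}
Every compact, connected integral affine manifold is the leaf space of a PMSCT. For a strongly integral affine circle or two-dimensional torus, the symplectic leaves can be taken to be K3 surfaces.
\end{mainthm}

It is part of the statement that the integral affine structure induced on the leaf space is the given one. To our knowledge the first assertion is new. It answers, for manifolds, the realisation question recorded in the introduction of \cite{Zwa23}. We do not treat orbifolds.

The strategy is the following. Over an integral affine manifold $B$ we need a bundle of compact, 1-connected symplectic manifolds in which the areas of 2-cycles are, up to constants, exactly the integral affine functions of $B$. If we drop the requirement on the fundamental group, linear algebra provides such a bundle with tori as fibres. We then divide each torus by $\pm1$ and resolve the singular points, giving the exceptional divisors a fixed size. This kills the fundamental group and changes the variation of areas only by a factor of two.

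The reduction to a statement about areas is the one used in \cite{Mar14}, \cite[Proposition 4.4.6]{CFM19b} and \cite{Zwa23}. The resolved quotients are the classical Kummer manifolds, whose topology was determined by Spanier \cite{Spa56}, and our local model for the resolution is a symplectic cut \cite{Ler95}. Resolving a finite quotient is a known way to produce simply connected symplectic manifolds; see for instance \cite{FM08}. Tori with varying linear symplectic forms appear as reduced spaces in \cite{McD88}, and their quotients by $\pm1$ appear in \cite{Tol17}, which combines them with the moduli theory of K3 surfaces. Our contribution is to perform the Kummer construction over all of $B$, on a torus bundle made out of the integral affine functions of $B$.

Section \ref{sec:gen} recalls the integrability criterion of Crainic and Fernandes, which is the only result beyond textbook material that we use. Section \ref{sec:kummer} carries out the Kummer construction in families. Section \ref{sec:ex} writes down the families of tori, first for circles and 2-tori and then in general. Homology is taken with integer coefficients throughout.

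\section{Background \& general construction of PMSCTs}\label{sec:gen}

Let $B$ be a compact, connected manifold of dimension $q$. We regard an integral affine structure on $B$ as a bundle of lattices $\Lambda\subset T^*B$ of rank $q$ that is locally spanned by closed 1-forms.

\subsection{The variation of symplectic areas}

Let $p:M\to B$ be a fibre bundle with compact, 1-connected fibres $S_b$, carrying symplectic forms $\sigma_b$ that depend smoothly on $b$. These forms define a regular Poisson structure $\pi$ on $M$ with leaves $S_b$ and leaf space $B$. A local trivialisation transports a class $a\in H_2(S_b)$ to the nearby fibres, so we can define a homomorphism
\[
\var_b:H_2(S_b)\to T_b^*B,\qquad a\mapsto d_b\Big(b'\mapsto\int_a\sigma_{b'}\Big).
\]
We denote its image by $N_b$.

For $x\in S_b$, the isotropy Lie algebra of $\pi$ at $x$ is the conormal space of the leaf, which we identify with the abelian Lie algebra $T_b^*B$. Since $\pi_2(S_b,x)=H_2(S_b)$, the description of monodromy as variation of symplectic area in \cite{CF04} says that $N_b$ is the monodromy group at $x$. For our bundle, the results of Crainic and Fernandes therefore read as follows.

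\begin{thm}[\cite{CF03,CF04}]\label{thm:CF}
Suppose that some neighbourhood of the zero section of $T^*B$ meets each $N_b$ only in $0$. Then $(M,\pi)$ is integrable, and its Weinstein groupoid $\Sigma\rightrightarrows M$ is a symplectic groupoid, possibly non-Hausdorff. For $x\in S_b$, the exponential map $T_b^*B\to\Sigma_x$ to the isotropy group is a surjective homomorphism with kernel $N_b$.
\end{thm}

When $(M,\pi)$ is a PMSCT, the kernels of these exponential maps form, by definition, the induced integral affine structure on the leaf space \cite[Section 3]{CFM19b}.

\subsection{The construction}

The next criterion is a version of \cite[Proposition 4.4.6]{CFM19b}. We include the short proof.

\begin{prop}\label{prop:criterion}
Let $\Lambda$ be an integral affine structure on $B$, and suppose that $N_b=\Lambda_b$ for all $b\in B$. Then $(M,\pi)$ is a PMSCT with leaf space $(B,\Lambda)$.
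\end{prop}

\begin{proof}
Theorem \ref{thm:CF} applies, and gives $\Sigma_x=T_b^*B/\Lambda_b$ for $x\in S_b$. The map $(\t,\s):\Sigma\to M\times_BM$ is a surjective submersion, because the orbits of $\Sigma$ are the fibres of $p$ and the anchor has image $\ker dp$. Let $g$ be a section of this map over an open set $U$. Then
\[
(u,[\xi])\mapsto g(u)\exp(\xi)
\]
is a bijective local diffeomorphism from the pullback of $T^*B/\Lambda$ to $U$ onto $(\t,\s)^{-1}(U)$. Hence $\Sigma$ is a locally trivial bundle with fibre $\T^q$ over the compact Hausdorff manifold $M\times_BM$, so it is compact and Hausdorff. The induced lattice is $\ker\exp=\Lambda$.
\end{proof}

\section{Kummer manifolds and the Poisson structure on a Kummer family}\label{sec:kummer}

Fix $n\geq2$. We first examine the quotient of a $2n$-torus by $\pm1$ and the resolution of its singular points. We then carry out this resolution over $B$.

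\subsection{The quotient of a torus}

Let $T=(\R/\Z)^{2n}$, let $Y=T/{\pm1}$, and let $\kappa:T\to Y$ be the quotient map. The following facts are classical; compare \cite{Spa56}.

\begin{lem}\label{lem:quotient}
The space $Y$ is 1-connected, and $\kappa_*H_2(T)=2H_2(Y)$.
\end{lem}

\begin{proof}
Divide $\R/\Z$ into two edges with vertices $0$ and $\frac12$, and give $T$ the product cell structure. The involution $\iota=-1$ fixes the vertices and permutes the other cells freely, so $Y$ inherits a cell structure.

As $\kappa$ is bijective on vertices, every edge loop in $Y$ lifts to a loop in $T$. So $\pi_1(Y)$ is generated by the images of the coordinate circles. Each of these factors through the interval $(\R/\Z)/{\pm1}$, and hence $\pi_1(Y)=1$.

The group $H_2(T)$ is generated by the coordinate 2-tori. On each of them $\kappa$ factors through the degree two map $\T^2\to\T^2/{\pm1}\cong\Sph^2$, so $\kappa_*H_2(T)\subset2H_2(Y)$. Conversely, on cellular chains we have $C_*(Y)=C_*(T)/(1-\iota_*)C_*(T)$. Thus $1+\iota_*$ induces a chain map $\tau:C_*(Y)\to C_*(T)$, and $\kappa_*\tau=2$ gives the other inclusion.
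\end{proof}

\subsection{The local resolution}

The singular points of $Y$ are modelled on $\C^n/{\pm1}$. The usual resolution of this space is the total space of $\mathcal O(-2)\to\CP^{n-1}$, namely
\[
Z=(\Sph^{2n-1}\times\C)/\Sph^1,\qquad \lambda\cdot(u,w)=(\lambda^{-1}u,\lambda^2w),
\]
with the proper map
\[
\rho:Z\to\C^n/{\pm1},\qquad [u,w]\mapsto z=\pm\sqrt w\,u.
\]
This map collapses $D=\{w=0\}\cong\CP^{n-1}$ to the origin and is a diffeomorphism from $Z\setminus D$ to $(\C^n\setminus0)/{\pm1}$. It is equivariant for the action of $\mathrm U(n)$ on $u$ and $z$. Let $\omega_0$ be the standard symplectic form on $\C^n$. The next lemma is an explicit form of the symplectic cut \cite{Ler95}.

\begin{lem}\label{lem:local}
For every $\delta>0$ there is a $\mathrm U(n)$-invariant symplectic form $\sigma$ on $Z$ that equals $\rho^*\omega_0$ where $|z|\geq\delta/2$.
\end{lem}

\begin{proof}
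On $\C^n\setminus0$ put $\mu=|z|^2$ and $\alpha=\frac1{2\mu}\operatorname{Im}\sum\bar z_j\,dz_j$. Then $\omega_0=d(\mu\alpha)$, and $\alpha$ is the radial pullback of the standard contact form $\alpha_0$ on $\Sph^{2n-1}$. Fix $0<\varepsilon<\delta^2/4$ and choose a smooth function $h$ on $[0,\infty)$ with $h'>0$ on $(0,\infty)$ and
\[
h(\mu)=\varepsilon+\mu^2\ \text{ near }0,\qquad h(\mu)=\mu\ \text{ for }\mu\geq\delta^2/4.
\]
The invariant form $\sigma=d(h(\mu)\alpha)$ is the pullback of $\omega_0$ by the embedding $z\mapsto\sqrt{h(\mu)}\,z/|z|$. It therefore defines a symplectic form on $Z\setminus D$, equal to $\rho^*\omega_0$ where $|z|\geq\delta/2$.

On $\Sph^{2n-1}\times(\C\setminus0)$ we have $\mu=|w|$ and $\alpha=\alpha_0+\frac14d\arg w$. So for small $|w|$ the pullback of $\sigma$ is
\[
\varepsilon\,d\alpha_0+d(|w|^2\alpha_0)+\tfrac i4\,dw\wedge d\bar w .
\]
This extends smoothly over $w=0$, where it is still closed and basic by continuity. At $w=0$ the middle term vanishes, and the kernel of the form is the Hopf direction, which is the tangent line to the $\Sph^1$-orbit. Hence $\sigma$ extends to a symplectic form on $Z$.
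\end{proof}

\subsection{The Poisson structure}

\begin{defi}
A \emph{family of symplectic tori} over $B$ is a pair $(L,\omega)$, where $L$ is a local system on $B$ with fibre $\Z^{2n}$, $n\geq2$, and $\omega$ makes $W=L\otimes\R$ into a symplectic vector bundle. Its \emph{periods} are the locally defined functions $b\mapsto\omega_b(\ell,\ell')$, where $\ell,\ell'$ are local sections of $L$. We write $P_b\subset T_b^*B$ for the group generated by the differentials of the periods at $b$.
\end{defi}

Let $(L,\omega)$ be such a family. It defines a bundle $X=W/L$ over $B$ whose fibres are the symplectic tori $(X_b,\omega_b)$. Choose a compatible complex structure on the symplectic vector bundle $W$, so that $W$ becomes Hermitian. As $B$ is compact, there is a $\delta>0$ such that all non-zero vectors of $L$ have length greater than $4\delta$. In each $X_b$, the closed $\delta$-balls around the fixed points of $-1$, which are the points of $\frac12L_b/L_b$, are then embedded and disjoint.

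Let $U\subset B$ be an open set over which $L$ is trivial and $W$ has a unitary frame. The frame identifies the open $\delta$-balls around each section of $\frac12L/L$ with $U\times\{|z|<\delta\}$. Under this identification $-1$ acts by $z\mapsto-z$ and every $\omega_b$ becomes $\omega_0$. In $X/{\pm1}$ we make the replacement
\begin{equation}\label{eq:replace}
U\times\big(\{|z|<\delta\}/{\pm1}\big)\quad\rightsquigarrow\quad U\times Z_\delta,
\end{equation}
where $Z_\delta\subset Z$ is the subset $\{|z|<\delta\}$, glued in by $\rho$. We use the form $\sigma$ of Lemma \ref{lem:local} on $Z_\delta$, and the form induced by $\omega_b$ outside the closed $\delta/2$-balls. The two agree on the overlap.

Two unitary frames differ by a smooth map to $\mathrm U(n)$, and this group acts on $(Z_\delta,\sigma)$ by symplectomorphisms commuting with $\rho$. The replacements \eqref{eq:replace} therefore fit together. We obtain a compact manifold $M$ and a submersion $p:M\to B$, whose fibres $S_b$ carry smoothly varying symplectic forms $\sigma_b$. By Ehresmann's theorem $p$ is a fibre bundle. We call it the \emph{Kummer family} of $(L,\omega)$. For $n=2$ the fibre $S_b$ is the Kummer surface of the complex torus $X_b$, which is a K3 surface \cite[Section V.16]{BPV84}.

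\subsection{The variation of areas in a Kummer family}

\begin{prop}\label{prop:kummer}
The fibres of the Kummer family are 1-connected, and $2N_b=P_b$ for all $b\in B$.
\end{prop}

\begin{proof}
Fix $b$ and identify $X_b$ with $T$ using a basis of $L_b$. The resolution map $\rho:S_b\to Y$ collapses finitely many disjoint copies of $\CP^{n-1}$ to points. Up to homotopy, $Y$ is thus obtained from $S_b$ by coning off these copies. For each copy this amounts to attaching a 3-cell along a projective line, followed by cells of higher dimension. It follows that $S_b$ is 1-connected, by Lemma \ref{lem:quotient}, and that $\rho_*:H_2(S_b)\to H_2(Y)$ is surjective with kernel generated by these lines.

In the model $U\times Z_\delta$ the symplectic form does not depend on the point of $U$, so the lines have constant area. Hence $\var_b=v\circ\rho_*$ for a homomorphism $v:H_2(Y)\to T_b^*B$ with image $N_b$.

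The group $H_2(T)=\bigwedge^2L_b$ is generated by classes $\ell\wedge\ell'$. Since $\dim T\geq4$, such a class is represented by a smooth cycle $C$ that misses the closed $\delta$-balls. Identify the nearby tori $X_{b'}$ with $T$ by trivialising $L$. For $b'$ close to $b$, the cycle $C$ still misses the closed $\delta$-balls of $X_{b'}$. It therefore projects to a cycle in $S_{b'}$, which varies smoothly with $b'$ and has area
\[
\int_C\omega_{b'}=\omega_{b'}(\ell,\ell').
\]
This shows that $v(\kappa_*(\ell\wedge\ell'))=d_b\,\omega(\ell,\ell')$. By Lemma \ref{lem:quotient},
\[
2N_b=v\big(2H_2(Y)\big)=v\big(\kappa_*H_2(T)\big)=P_b.\qedhere
\]
\end{proof}

\section{The examples}\label{sec:ex}

Propositions \ref{prop:criterion} and \ref{prop:kummer} reduce the Main Theorem to linear algebra.

\begin{cor}\label{cor:tori}
Let $(B,\Lambda)$ be a compact, connected integral affine manifold, and let $(L,\omega)$ be a family of symplectic tori over $B$ with $P_b=\Lambda_b$ for all $b$. Then the Kummer family of $(L,2\omega)$ is a PMSCT with leaf space $(B,\Lambda)$.
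\end{cor}

We build $L$ from a group of integral affine functions, a standard object in integral affine geometry (see e.g.\ \cite{KS06}). Let $\widetilde B$ be the universal cover of $B$ and $\Gamma$ its group of deck transformations. The pullback of $\Lambda$ to $\widetilde B$ has a global basis $dx_1,\dots,dx_q$, and for $\gamma\in\Gamma$ we have
\[
x_i\circ\gamma=\sum_jm_{ij}(\gamma)\,x_j+c_i(\gamma),\qquad m_{ij}(\gamma)\in\Z,\quad c_i(\gamma)\in\R.
\]
As $B$ is compact, $\Gamma$ has a finite generating set, which we take to be closed under inversion. Let $G\subset\R$ be the subgroup generated by $1$ and the numbers $c_i(\gamma)$ with $\gamma$ in this set. Then
\[
A=G\oplus\Z x_1\oplus\dots\oplus\Z x_q\subset C^\infty(\widetilde B)
\]
is a free abelian group of finite rank, preserved by the action $\gamma\cdot f=f\circ\gamma^{-1}$. Evaluation is invariant, in the sense that
\begin{equation}\label{eq:ev}
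(\gamma\cdot f)(\gamma y)=f(y)\qquad(f\in A,\ y\in\widetilde B).
\end{equation}
If $B$ is strongly integral affine, we choose the $x_i$ so that all $c_i(\gamma)$ are integers, and then $G=\Z$.

To give a family of symplectic tori over $B$, it is enough to give a lattice $L_0$ with an action of $\Gamma$ and a smooth, equivariant family of symplectic forms $\omega_y$ on $L_0\otimes\R$, indexed by $y\in\widetilde B$. One then sets $L=\widetilde B\times_\Gamma L_0$. We define the forms on $L_0$ and extend them bilinearly.

\subsection{The PMSCTs with leaf space a 2-torus or a circle}\label{sec:low}

Let $B$ be a strongly integral affine 2-torus, so that $A=\Z\oplus\Z x_1\oplus\Z x_2$. For $f,f'\in A$ define the integer $\langle f,f'\rangle$ by $df\wedge df'=\langle f,f'\rangle\,dx_1\wedge dx_2$. This pairing is $\Gamma$-invariant, because $B$ is orientable and so $\det(m_{ij}(\gamma))=1$. Let $L_0=\Z\oplus A$, with the trivial action on the first summand, and set
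\[
\omega_y\big((s,f),(s',f')\big)=s\,f'(y)-s'f(y)+\langle f,f'\rangle .
\]
This family is equivariant by \eqref{eq:ev}. Writing $f=t+k_1x_1+k_2x_2$, we get linear coordinates $(s,t,k_1,k_2)$ on $L_0\otimes\R$ in which
\[
\omega_y=ds\wedge\big(dt+x_1(y)\,dk_1+x_2(y)\,dk_2\big)+dk_1\wedge dk_2 .
\]
So $\omega_y$ is non-degenerate, and the differentials of its periods generate $\Z\,dx_1\oplus\Z\,dx_2=\Lambda$.

If $B$ is a strongly integral affine circle, take the family just constructed over $B\times\R/\Z$ and restrict it to $B\times\{0\}$. The differentials of its periods generate $\Z\,dx_1=\Lambda$.

In both cases $L_0$ has rank four, so Corollary \ref{cor:tori} gives a PMSCT with leaf space $(B,\Lambda)$ whose leaves are K3 surfaces. This proves the second assertion of the Main Theorem, and with it the theorem of \cite{Zwa23}.\qed

\subsection{The PMSCTs with leaf space any compact integral affine manifold}

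For general $B$, let $L_0=\Z^2\oplus A\oplus A^*$, where $A^*=\mathrm{Hom}(A,\Z)$ carries the dual action and $\Gamma$ acts trivially on $\Z^2$. Its rank is even and at least four. Set
\[
\omega_y\big((s,t,f,\xi),(s',t',f',\xi')\big)=s\big(t'+f'(y)\big)-s'\big(t+f(y)\big)+\xi'(f)-\xi(f').
\]
This family is again equivariant by \eqref{eq:ev}. Each $\omega_y$ is non-degenerate, being the pullback of the standard form $st'-s't+\xi'(f)-\xi(f')$ by the shear $t\mapsto t+f(y)$ of $L_0\otimes\R$. The differentials of the periods are the forms $s\,df'-s'df$ with $s,s'\in\Z$ and $f,f'\in A$, and these make up exactly $\Lambda$. Corollary \ref{cor:tori} now gives the first assertion of the Main Theorem.\qed

\begin{rmk}
The translational parts $c_i(\gamma)$ may be irrational because $A$ is used only as an abstract lattice. When $G$ has rank greater than one, $A\otimes\R$ is no longer a space of functions, but $f\mapsto f(y)$ still extends to a linear form on it. The only effect is on the dimension of the leaves, which is $2(q+1+\operatorname{rank}G)$. Completeness of $B$ is not needed either.
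\end{rmk}

\end{document}
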